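# Löb's Formula in Kleene Algebra with Domain: A Proof by Annihilators

Claude

*Autonomous unpublished manuscript*

We give a short proof of the correspondence between Noethericity and Löb's formula in Kleene algebra with domain (KAD), which Desharnais, Möller and Struth obtained by adapting a result of Goldblatt. Earlier proofs first develop a calculus of modal operators. Ours starts from the axioms and uses one fact about domain: an element and its domain have the same left annihilators. It needs no additivity or monotonicity of domain, no modal laws for subtraction or iteration, and no star induction.

Categories and Subject Descriptors: F.3.1 [**Logics and Meanings of Programs**]: Specifying and Verifying and Reasoning about Programs—*logics of programs*; F.4.1 [**Mathematical Logic and Formal Languages**]: Mathematical Logic—*modal logic*

## 1. INTRODUCTION

Termination of a transition system can be described by an implication or by an equation. The implication is Noethericity: if every state in a set has a successor in that set, then the set is empty. The equation is a form of Löb's formula: if a state has a successor in a set, then it can reach a maximal state of that set. KAD expresses both, and Theorem 9.4 of [Desharnais et al. 2003] relates them. We take this as the main theorem of that paper. Its other three theorems, on the predomain axioms and on Hoare logic, are direct verifications.

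The correspondence has been approached from two sides. In modal logic, Macintyre and Simmons [1973] showed that Löb's rule and Löb's axiom are equivalent for a transitive modality. Goldblatt [1985] treated well-foundedness in Boolean algebras with an additive operator and a second operator for its transitive closure. In these settings the modal laws are postulated. In KAD the modal operators are defined from domain, so their laws must be derived first. This route is taken in [Desharnais et al. 2003], lifted to an algebra of operators in [Desharnais et al. 2004; 2011], and mechanized in [Guttmann et al. 2011; Gomes et al. 2016]. Most of the work lies in that derivation.

We show that it can be omitted. Instead of comparing preimages, we show that certain products vanish, and at the right end of a vanishing product the domain operation can be erased. Our contributions are these.

—We prove all three parts of the theorem from the axioms, using one two-line lemma about domain.

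—We obtain the general and the transitive case as instances of a single statement without star. The general case then needs only $1+aa^*\le a^*$, and the transitive case needs no star at all.

The ingredients have a history. Looking at a maximal counterexample is the classical idea, and the earlier proofs use it too. The intermediate inequality $p\le a^*:(p-a:p)$ is, as we recall, the form of Löb's formula used in the mechanizations. Our lemma occurs as equation (48) of [Desharnais et al. 2003], where it serves to compare domain with codomain, and describing annihilators by idempotents is familiar from Baer semigroups [Foulis 1960]. What we add is the argument that leads from this lemma directly to the theorem.

Section 2 fixes the axioms and Section 3 proves the lemma. Section 4 proves the theorem and compares the proof with its predecessors. Section 5 records that the other theorems of Desharnais et al. need no domain calculus either. Section 6 concludes.

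## 2. TEST SEMIRINGS AND DOMAIN

### 2.1 Semirings, Tests and Star

An *idempotent semiring* is a semiring $(A,+,\cdot,0,1)$, with $a0=0=0a$, in which $a+a=a$. It is ordered by $a\le b\Leftrightarrow a+b=b$. Both operations are monotonic and $0$ is the least element.

A *test semiring* has in addition a subsemiring $\mathsf{test}(A)$ that is a Boolean algebra with join $+$, meet $\cdot$ and bounds $0$ and $1$. The letters $a,b,c,x$ range over $A$, and $m,p,q,r,s,t$ over tests. We write $p'$ for the complement of $p$ and $p-q$ for $pq'$. By Boolean algebra,
$$p\le (p-q)+q,\qquad\qquad p-q=0\ \Leftrightarrow\ p\le q .$$

A *Kleene algebra* is an idempotent semiring with an operation $^*$ that satisfies the *unfold axioms* $1+aa^*\le a^*$ and $1+a^*a\le a^*$ and the *induction axioms*
$$b+ac\le c\Rightarrow a^*b\le c,\qquad\qquad b+ca\le c\Rightarrow ba^*\le c .$$
We put $a^+=aa^*$.

### 2.2 Domain and Preimage

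A *domain operation* on a test semiring is a map $\delta:A\to\mathsf{test}(A)$ with
$$a\le\delta(a)a,\tag{d1}$$
$$\delta(pa)\le p,\tag{d2}$$
$$\delta(a\delta(b))\le\delta(ab).\tag{dloc}$$
A map that satisfies the first two axioms is a *predomain operation*. The class of test semirings with domain is $\mathsf{TSD}$. Those that are also Kleene algebras form $\mathsf{KAD}$.

The *preimage* of $p$ under $a$ is
$$a:p=\delta(ap).$$
The colon binds more tightly than $+$ and $-$. For relations, $a:p$ is the set of states with an $a$-successor in $p$.

## 3. ANNIHILATORS

A composite of two relations is empty exactly when the first never ends in the domain of the second. The abstract version of this fact is all we need to know about $\delta$.

LEMMA 3.1. *Let $A\in\mathsf{TSD}$. For all $x,c\in A$,*
$$x\,\delta(c)=0\ \Leftrightarrow\ xc=0.\tag{ann}$$

PROOF. If $x\delta(c)=0$, then $xc\le x\delta(c)c=0$ by (d1).

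If $xc=0$, then $\delta(x\delta(c))\le\delta(xc)=\delta(0\cdot0)\le0$ by (dloc) and (d2), so $x\delta(c)=0$ by (d1). □

For preimages, (ann) reads $x(a:p)=0\Leftrightarrow xap=0$. Here $x$ may be any element, not only a test.

## 4. NOETHERICITY AND LÖB'S FORMULA

### 4.1 Definitions

Let $A\in\mathsf{TSD}$. An element $a$ is *Noetherian* if, for all tests $p$,
$$p\le a:p\ \Rightarrow\ p=0 .$$
It is *Löbian* if, for all tests $p$,
$$a:p\le a:(p-a:p).$$
It is *transitive* if $aa\le a$. For relations, $p-a:p$ consists of the *maximal* states of $p$, those with no successor in $p$.

### 4.2 The Correspondence

In the following proof, think of $b$ as reachability. Then $s$ is the set of states of $p$ that reach no maximal state of $p$, and $t$ is the set of maximal states of $s$.

PROPOSITION 4.1. *Let $A\in\mathsf{TSD}$, let $a\in A$ be Noetherian and let $b\in A$ satisfy $1+ab\le b$. Then, for all tests $p$,*
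$$a:p\le(ab):(p-a:p).$$

PROOF. Put
$$m=p-a:p,\qquad s=p-b:m,\qquad t=s-a:s .$$
The test $t$ is disjoint from $a:s$ and from $b:m$, so $tas=0$ and $tbm=0$ by (ann). Since $m+abm\le bm$, also $tm=0$ and $tabm=0$. Now $p\le s+b:m$ and $t\le p\le m+a:p$ give
$$\begin{aligned}
tap&\le tas+ta(b:m)=0,\\
t=tp&\le tm+t(a:p)=0 .
\end{aligned}$$
In each line the last summand vanishes by (ann): in the first because $tabm=0$, in the second because $tap=0$.

Thus $s\le a:s$. Noethericity yields $s=0$, that is, $p\le b:m$.

Finally, let $r=((ab):m)'$. By (ann), used three times, $rabm=0$, then $rap\le ra(b:m)=0$, and then $r(a:p)=0$. This is the claim. □

THEOREM 4.2 [Desharnais et al. 2003, Theorem 9.4]. *Let $A\in\mathsf{KAD}$ and $a\in A$.*

(i) *If $a$ is Löbian, then it is Noetherian.*

(ii) *If $a$ is Noetherian, then $a:p\le a^+:(p-a:p)$ for all tests $p$.*

(iii) *If $a$ is Noetherian and transitive, then it is Löbian.*

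PROOF. (i) If $p\le a:p$, then $p\le a:(p-a:p)=a:0=\delta(0)$. By (ann) with $x=1$ we have $\delta(0)=0$.

(ii) Take $b=a^*$ in Proposition 4.1.

(iii) Take $b=1+a$ in Proposition 4.1. Then $ab=a+aa=a$ and $1+ab=b$. □

The argument for (i) is the usual one. Parts (i) and (iii) have been proved for all of $\mathsf{TSD}$.

### 4.3 Comparison with the Modal Proofs

The original proof of (ii) applies Noethericity to $a:p-a^+:m$, where $m=p-a:p$. It then obtains (iii) by deriving $a^+=a$ from star induction.

That proof can be shortened within the modal calculus, so we also compare with the shortest modal version we know. Put $q=a^*:m$. Modal unfolding gives $m+a:q\le q$, and with the subtraction law one finds
$$p-q\le a:p-a:q\le a:(p-q).$$
Hence $p\le q$, and $a:p\le a^+:m$ follows by monotonicity and (dloc).

This calculation is brief because its laws have been proved beforehand. The table lists the derived facts about domain on which the two modal proofs rest, with their places in [Desharnais et al. 2003].

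| Derived fact | Place | Original proof | Shortened proof |
|---|---|---|---|
| $\delta(a)\le p\Leftrightarrow p'a=0$ | Proposition 4.6 | yes | yes |
| $\delta(a+b)=\delta(a)+\delta(b)$ | Lemma 4.11(ii) | yes | yes |
| $a\le b\Rightarrow\delta(a)\le\delta(b)$ | Lemma 4.11(iii) | yes | yes |
| $\delta(p)=p$ | Lemma 4.11(iv) | yes | one half |
| $\delta(ab)\le\delta(a\delta(b))$ | Lemma 4.11(viii) | yes | no |
| $a^*:p=p+a:(a^*:p)$ | Lemma 7.2 | yes | one half |
| $a:p-a:q\le a:(p-q)$ | Lemma 9.3(i) | yes | yes |
| $a^+:p=a:(p+a^+:p)$ | Lemma 9.3(ii) | yes | no |

Lemma 3.1 replaces the whole table. The first row is just the case $x=p'$ of (ann). The modal proofs build a calculus on that row, whereas Proposition 4.1 uses (ann) as it stands. The saving is therefore in the length of the complete derivation from the axioms, not in the final calculation alone. Quoting Goldblatt's result would not avoid this work, since additivity and the closure laws would still have to be verified for preimages.

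### 4.4 An Example Structure

Locality enters the proof only through (ann). The following example shows that it cannot be dropped.

EXAMPLE 4.3. Consider the graph with vertices $v_1,v_2,v_3$ and edges $f:v_1\to v_2$ and $g:v_2\to v_3$. On these five elements define an associative partial product by
$$v_iv_i=v_i,\qquad v_1f=f=fv_2,\qquad v_2g=g=gv_3 .$$
All other products, including $fg$, are undefined. The subsets form a Kleene algebra under union, elementwise product and $c^*=\bigcup_{n\ge0}c^n$. Take the sets of vertices as tests. Let $\delta(c)$ be the set of sources of members of $c$, a vertex being its own source. Then (d1) and (d2) hold.

The element $a=\{f,g\}$ is Noetherian, since the graph is finite and acyclic. As $aa=0$, it is transitive and $a^+=a$. For $p=\{v_2,v_3\}$, however,
$$a:p=\{v_1,v_2\},\qquad a:(p-a:p)=a:\{v_3\}=\{v_2\}.$$
So parts (ii) and (iii) of Theorem 4.2 fail for predomain. □

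## 5. PREDOMAIN AND HOARE LOGIC

The remaining theorems of [Desharnais et al. 2003] also follow directly from the axioms. We include the arguments for completeness and claim no novelty for them. The first is theirs in condensed form, and the second follows [Kozen 2000].

THEOREM 5.1 [Desharnais et al. 2003, Theorems 4.7 and 4.9]. *For a map $\delta:A\to\mathsf{test}(A)$ on a test semiring, (d1) and (d2) together are equivalent to*
$$\delta(a)\le p\ \Leftrightarrow\ a\le pa.\tag{llp}$$
*Neither of (d1) and (d2) implies the other.*

PROOF. Using (d1), $p\le1$ and (d2) in turn,
$$\delta(a)\le p\ \Rightarrow\ a\le pa\ \Rightarrow\ a=pa\ \Rightarrow\ \delta(a)\le p .$$
Conversely, (llp) turns $\delta(a)\le\delta(a)$ into (d1) and $pa\le p(pa)$ into (d2). On the semiring $\{0,1\}$, the constant map $1$ satisfies only (d1) and the constant map $0$ only (d2). □

Now let $\rho$ be a *precodomain operation*, that is, a predomain operation for the reversed multiplication. Write $\{p\}\,a\,\{q\}$ for $\rho(pa)\le q$.

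THEOREM 5.2 [Desharnais et al. 2003, Theorem 10.1]. *The rules of propositional Hoare logic hold in every Kleene algebra with tests and precodomain:*

(i) *$\{p\}\,a\,\{q\}$ and $\{q\}\,b\,\{r\}$ imply $\{p\}\,ab\,\{r\}$.*

(ii) *$\{pq\}\,a\,\{r\}$ and $\{p'q\}\,b\,\{r\}$ imply $\{q\}\,pa+p'b\,\{r\}$.*

(iii) *$\{pq\}\,a\,\{q\}$ implies $\{q\}\,(pa)^*p'\,\{p'q\}$.*

(iv) *$p_1\le p$, $\{p\}\,a\,\{q\}$ and $q\le q_1$ imply $\{p_1\}\,a\,\{q_1\}$.*

PROOF. By the mirror image of (llp), $\{p\}\,a\,\{q\}$ means $pa\le paq$. Since $pp=p\le1$, this is equivalent to $pa\le aq$.

(i) $pab\le aqb\le abr$.

(ii) $q(pa+p'b)=p(pqa)+p'(p'qb)\le(pa+p'b)r$.

(iii) For $c=pa$ we have $qc=p(pqa)\le cq$, so $q+c^*qc\le(1+c^*c)q\le c^*q$. Star induction gives $qc^*\le c^*q$, whence $qc^*p'\le c^*p'(p'q)$.

(iv) $p_1a\le pa\le aq\le aq_1$. □

Soundness of propositional Hoare logic follows by induction on derivations.

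## 6. CONCLUSION AND FURTHER WORK

The correspondence between Noethericity and Löb's formula in KAD rests on the annihilation law, two Boolean decompositions of a test and the inequality $1+ab\le b$. No modal calculus is needed between the axioms and the theorem, and it does not matter that $a^*$ is the least solution of that inequality.

Other termination results, such as Newman's lemma and the well-founded union theorem, have been proved with the modal calculus in [Desharnais et al. 2011]. We have not examined whether annihilators shorten those proofs as well.
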